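\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\F{{\mathcal F}}
\newcommand\A{{\mathcal A}}
\newcommand\Ss{{\mathcal S}}
\newcommand\Cc{{\mathtt C}}
\newcommand\Ee{{\mathtt E}}
\newcommand\bl{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\hf{{\tfrac12}}

\title{Invariance of determinants of Askey--Wilson polynomials and of elliptic hypergeometric series under involutions of four and six sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curbera and Dur\'an showed that Casorati determinants of Charlier, Meixner and Hahn polynomials, indexed by one, two and three finite sets, are invariant under an involution of these sets. We prove the invariance for four sets and Askey--Wilson polynomials, and for six sets and terminating elliptic ${}_{12}V_{11}$ series. The involution can be applied to any even number of the sets, as part of an action of the Weyl group of type $D_4$ or $D_6$. The identities have no undetermined constants and, after multiplication by an explicit product, hold for all values of the parameters. For the Askey--Wilson determinants with $0<q<1$ we also prove the converse: no other invariance arises from an affine change of the parameters.
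\end{abstract}

\section{Introduction}
For a finite set $F\subset\NN=\{0,1,\dots\}$ put
$$
I(F)=\{0,1,\dots,\max F\}\setminus\{\max F-f:f\in F\},
$$
with $\max\emptyset=-1$. Curbera and Dur\'an \cite{CD} used Krall discrete polynomials to show that certain Casorati determinants are invariant under $I$. Their most general identity concerns Hahn polynomials and three sets; see also \cite{Du}. For Hermite, Laguerre and Jacobi polynomials, Takemura \cite{Ta} and G\'omez-Ullate, Grandati and Milson \cite{GGM1,GGM2} explained such identities as translations of one or two Maya diagrams. Masoero and Ruzza \cite{MR} have recently studied all coincidences between Laguerre Wronskians.

Less is known at the top of the Askey scheme. The Askey--Wilson equation has eight families of solutions that are polynomials up to a gauge factor (cf.\ \cite{OS1}), and they form four opposite pairs. Odake and Sasaki \cite{OS2} and Odake \cite{O1,O2} proved the invariance, up to a constant factor, for determinants built from one pair. That case involves a single partition, and it is closely related to Rains' conjugation symmetry for Koornwinder polynomials and their elliptic analogues \cite{R1,R2}. Takemura \cite{Ta} expected his results to extend to the Askey--Wilson level.

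In this paper we treat all eight families at once. We deduce the result from an elliptic identity with twelve families, and we show that the resulting list of Askey--Wilson invariances is complete. To our knowledge these statements are new.

We begin with some notation, for $\nu=4$ or $6$. Let $\A=\{\pm e_1,\dots,\pm e_\nu\}\subset\CC^\nu$, and let $\Ss$ consist of the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Both sets are stable under the group $W=W(D_\nu)$ of permutations and even sign changes. Write $\beta_u=\sum_i\beta_iu_i$ for $\beta,u\in\CC^\nu$. For $s\in\Ss$ and $a\in\A$, the symbol $s_a=\pm$ denotes only the sign of their scalar product.

A \emph{configuration} is a family $\F=(F_a)_{a\in\A}$ of finite subsets of $\NN$. A tuple $(F_1,\dots,F_\nu)$ is identified with the configuration $F_{e_i}=F_i$, $F_{-e_i}=\emptyset$. The \emph{rows} of $\F$ are the pairs $r=(a,n)$ with $n\in F_a$, taken in any order. We let $k$ be their number and $k_s$ the number of those with $s_a=+$, and we put
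$$
\xi_r=\beta_a+n+\hf,\qquad \beta^*=\beta+\sum_{a\in\A}|F_a|\,a .
$$
Define a partition $\lambda^a$ by listing the Maya diagram
$$
M_a=F_a\cup\{-1-m:m\in\NN\setminus F_{-a}\}
$$
in decreasing order as $\lambda^a_l-l+|F_a|-|F_{-a}|$, $l\ge1$. Then $\lambda^{-a}$ is the conjugate $(\lambda^a)'$. We write $\lambda^i=\lambda^{e_i}$, $\bl=(\lambda^1,\dots,\lambda^\nu)$ and $|\bl|=\sum|\lambda^i|$. The group $W$ acts on $\bl$: a permutation permutes the partitions, and a change of the $i$-th sign conjugates $\lambda^i$.

Now take $\nu=4$, let $q$ not be a root of unity, and put
$$
[y]=q^{-y/2}-q^{y/2},\qquad [y]_m=[y][y+1]\cdots[y+m-1].
$$
For $r=(a,n)$, let $p_r(x)$ be the Askey--Wilson polynomial of degree $n$, monic in $\eta=q^x+q^{-x}$, whose four parameters are $q^{1/2+\beta_s}$ with $s_a=+$. With $x_j=x+j-\frac{k+1}2$, $1\le j\le k$, we define
\begin{equation}\label{defC}
\Cc_\F(x;\beta)=\frac{\det\Big(p_r(x_j)\prod_{s_a=+}[x_j+\hf-\beta_s]_{k-j}\Big)_{r,j}}
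{\prod_{r<r'}[\xi_{r'}-\xi_r]\ \prod_{j<l}[x_j+x_l]\ \prod_{s\in\Ss}\prod_{m=0}^{k_s-1}[x+\frac k2-m-\beta_s]_m}.
\end{equation}
We also need a product with one factor for each box of $\bl$:
$$
H_\bl(\beta)=\prod_{i=1}^\nu\ \prod_{(l,j)\in\lambda^i}\big[2\beta_i+\lambda^i_l-l+j-(\lambda^i)'_j\big].
$$

\begin{theorem}\label{taw}
The determinant \eqref{defC} is a monic polynomial in $\eta$ of degree $|\bl|$, and it depends only on $\bl$ and $\beta^*$, say $\Cc_\F(x;\beta)=\tau_\bl(x;\beta^*)$. Moreover
$$
\tau_{g\bl}(x;g\beta)=\tau_\bl(x;\beta),\qquad g\in W(D_4),
$$
and $H_\bl(\beta)\tau_\bl(x;\beta)$ is entire in $(x,\beta)$. In particular, for a quadruple $\F$ and a set $J$ of indices of even cardinality, $\Cc_\F(x;\beta)$ is invariant under
\begin{equation}\label{inv}
F_i\mapsto I(F_i),\qquad \beta_i\mapsto-\beta_i-\max F_i-1\qquad(i\in J).
\end{equation}
The same holds for Wilson polynomials, with $[y]=y$ and $\eta=x^2$.
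\end{theorem}

Conjugating $\lambda^i$ and changing the sign of $\beta_i$ multiplies $H_\bl$ by $(-1)^{|\lambda^i|}$. Hence, after multiplication by $H_\bl$, the identities hold for every $\beta$, including the Racah and $q$-Racah values. The Hahn identity of \cite{CD} is a limit of \eqref{inv}; see Section \ref{saw}.

For $\nu=6$ we define in \eqref{defE} a determinant $\Ee_\F(\beta)$ whose entries are terminating ${}_{12}V_{11}$ series. Here $[y]$ may also be a theta function.

\begin{theorem}\label{tel}
The determinant $\Ee_\F(\beta)$ depends only on $\bl$ and $\beta^*$, say $\Ee_\F(\beta)=\Omega_\bl(\beta^*)$. Moreover
$$
\Omega_{g\bl}(g\beta)=\Omega_\bl(\beta),\qquad g\in W(D_6),
$$
and $H_\bl\Omega_\bl$ is entire on $\CC^6$. In particular, for a sextuple $\F$ and a set $J\subset\{1,\dots,6\}$ of even cardinality, $\Ee_\F(\beta)$ is invariant under \eqref{inv}.
\end{theorem}

When only the first four coordinates carry rows, $\Ee_\F$ is a quasi Casorati determinant in $x=(\beta_5+\beta_6)/2$. Theorem \ref{taw} is its limit as $\beta_5-\beta_6\to\infty$.

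To state the converse, let $T$ be the lattice of those $t\in\CC^4$ with $q^{t_s}=1$ for all $s\in\Ss$. Translation by $t\in T$ does not change any of the Askey--Wilson parameters.

\begin{theorem}\label{tco}
Let $0<q<1$. Let $\bl,\bmu$ be quadruples of partitions with $|\bl|>0$, and let $\phi$ be an invertible affine map of $\CC^4$. Then
$$
\tau_\bmu(x;\phi(\beta))=\tau_\bl(x;\beta)
$$
holds identically in $(x,\beta)$ if and only if $\phi(\beta)=g\beta+t$ and $\bmu=g\bl$ for some $g\in W(D_4)$ and $t\in T$.
\end{theorem}

In particular, the parity condition on $J$ in Theorem \ref{taw} is necessary. Odake \cite{O1} conjectured that, for generic parameters, there are no equivalences between multi-indexed polynomials of one and the same type. Taking for $\phi$ a translation proves this in the Askey--Wilson case when the parameters differ by a fixed shift. Theorem \ref{tco} does not classify coincidences at special values of $\beta$, and we do not prove a converse in the Wilson or elliptic cases.

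The main step of the proofs is to show that the columns of $\Ee_\F$ can be taken along any two orthogonal directions of $\A$. Several ingredients are known. Translating Maya diagrams by deleting a row of degree zero is the method of \cite{Ta,GGM1,GGM2}. Applying Bailey's transformation inside a determinant goes back at least to Rosengren and Schlosser \cite{RS}. Three-term relations for ${}_{12}V_{11}$ series and their Weyl group symmetry appear in \cite{SZ,No}; we prove the version we need.

\section{Preliminaries}
\subsection{Elliptic hypergeometric series}
In this section and the next, $[y]$ is either $y$ or
$$
[y]=q^{-y/2}\prod_{i\ge0}(1-p^iq^y)(1-p^{i+1}q^{-y}),\qquad |p|<1 .
$$
We assume that $[n]\ne0$ for all integers $n\neq0$. The function $[y]$ is odd and entire, with simple zeros, and $[y]_m=(-1)^m[1-m-y]_m$. Writing $[y\pm t]=[y+t][y-t]$, we have the Riemann relation
\begin{equation}\label{rie}
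[y\pm t_1][t_2\pm t_3]+[y\pm t_2][t_3\pm t_1]+[y\pm t_3][t_1\pm t_2]=0 .
\end{equation}
We use the elliptic Bailey transformation of Frenkel and Turaev (\cite{FT}; see also \cite[\S11.5]{GR}) in the following form. If $B_1+\dots+B_6=3A+2+n$, then
\begin{equation}\label{ft}
\frac{\prod_{i=4}^6[A+1-B_i]_n}{[A+1]_n}\sum_{m=0}^n\frac{[A+2m]}{[A]}\frac{[A]_m[-n]_m}{[1]_m[A+1+n]_m}\prod_{i=1}^6\frac{[B_i]_m}{[A+1-B_i]_m}
\end{equation}
is unchanged when $A+1-B_1-B_2-B_3$ is added to each of $A,B_1,B_2,B_3$.

For $\beta\in\CC^6$ and $n\in\NN$ put $\xi=\beta_1+n+\frac12$, $\sigma=\frac12\sum_i\beta_i$ and $A=\sigma+\frac12-2\xi$. Define
\begin{align}
V_n(\beta)&=\sum_{m=0}^n\frac{[A+2m]}{[A]}\frac{[A]_m[\sigma+\hf]_m}{[1]_m[1-2\xi]_m}\prod_{i=1}^6\frac{[\beta_i+\hf-\xi]_m}{[\sigma+1-\xi-\beta_i]_m},\label{defV}\\
P_n(\beta)&=\frac{\prod_{i=2}^6[\beta_1+\beta_i-\sigma+\hf]_n}{[A+1]_n}\,V_n(\beta).\label{defP}
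\end{align}

\begin{lemma}\label{lP}
The function $P_n$ is invariant under the stabilizer of $e_1$ in $W(D_6)$, and $[2\beta_1+n+1]_nP_n(\beta)$ is entire.
\end{lemma}

\begin{proof}
Symmetry in $\beta_2,\dots,\beta_6$ is clear. Note that
$$
[\beta_1+\beta_i-\sigma+\hf]_n=(-1)^n[\sigma+1-\xi-\beta_i]_n .
$$
Apply \eqref{ft} with $B_1=\sigma+\frac12$, $B_2=\beta_5+\frac12-\xi$ and $B_3=\beta_6+\frac12-\xi$. The increment is $-\beta_5-\beta_6$, so the transformation is $(\beta_5,\beta_6)\mapsto(-\beta_6,-\beta_5)$. It fixes the factors $i=5,6$ in \eqref{defP}, and hence it fixes $P_n$. These maps generate the stabilizer.

The denominators with $i\ge2$ in \eqref{defV} cancel against the prefactor, and $[1-2\xi]_m$ divides $[2\beta_1+n+1]_n$. Any other pole lies on a hyperplane $\sigma-2\beta_1=\text{const}$. The transformation above sends it to a hyperplane not of this form, so there is no such pole.
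\end{proof}

For $a\in\A$ we can therefore define $P_n^a(\beta)=P_n(g\beta)$, where $g\in W$ is any element with $ga=e_1$. We put $P^a_n=0$ for $n<0$. For a row $r=(a,n)$ and $u\in\ZZ^6$ we write
$$
P_r(\beta;u)=P^a_{n-u_a}(\beta+u).
$$
The degree is adjusted here so that $\xi_r$ does not change.

\subsection{Finite sets and partitions}\label{sfs}
If $0\in F_d$, define $\F^d$ by replacing $F_d$ with $\{n-1:0\neq n\in F_d\}$ and $F_{-d}$ with $F_{-d}+1$. We call $(\F,\beta)\mapsto(\F^d,\beta+d)$ a \emph{move}. It replaces $M_d$ by $M_d-1$, and it preserves $\bl$ and $\beta^*$. If $0\notin F_d$, the translation $M_d\mapsto M_d-1$ is the inverse of a move in the direction $-d$.

Since $\bl$ determines each $M_{e_i}$ up to translation, two pairs $(\F,\beta)$ with the same $\bl$ and $\beta^*$ are connected by moves and their inverses. We call them \emph{representatives} of $(\bl,\beta^*)$. For each $i$ we can choose a representative with $F_{e_i}=\emptyset$, or with $F_{-e_i}=\emptyset$, and these choices are independent.

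If $(F_{e_i},F_{-e_i})=(F,\emptyset)$, translating $M_{e_i}$ by $-\max F-1$ gives $(\emptyset,I(F))$ and adds $\max F+1$ to $\beta_i$. Thus \eqref{inv} follows from the invariance under moves and under $W$.

The pairs $m<n$ with $m\notin M_{e_i}$ and $n\in M_{e_i}$ correspond to the boxes of $\lambda^i$, and
\begin{equation}\label{Hm}
H_\bl(\beta^*)=\prod_i\prod_{(m,n)}[2\beta_i+m+n+1].
\end{equation}
Counting these pairs gives
\begin{equation}\label{size}
|\bl|=\sum_r(n_r+\hf)-\hf\sum_i(\beta_i^*-\beta_i)^2 .
\end{equation}

\section{Invariance for determinants whose entries are elliptic hypergeometric series}
Let $\nu=6$ and choose orthogonal $c,d\in\A$. For $r=(a,n)$ and $1\le j\le k$ put
\begin{align*}
E_{r,j}={}&P_r\big(\beta;(k-j)c+(j-1)d\big)\,[\beta_c+\hf-\xi_r]_{k-j}\,[\beta_d+\hf-\xi_r]_{j-1}\\
&\times\prod_{s_a=s_c=+,\ s_d=-}[\beta_s+1-\tfrac k2]_{k-j},
\end{align*}
and define
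\begin{equation}\label{defE}
\Ee_\F(\beta)=\frac{\det(E_{r,j})}
{\prod_{r<r'}[\xi_r-\xi_{r'}]\ \prod_{j=1}^k[\beta_c-\beta_d+1-j]_{k-j}\ \prod_{s_d=-}\prod_{m=0}^{k_s-1}[\beta_s+1-\frac k2]_m}.
\end{equation}
We shall see that this does not depend on $(c,d)$. The identities below are between meromorphic functions, so we may take $\beta$ generic in their proofs.

\begin{lemma}\label{l3}
Let $r=(a,n)$ be a row and let $b,c,d\in\A$ be pairwise orthogonal. Put
$$
\pi(b;c,d)=\prod_{s_a=s_b=+,\ s_c=s_d=-}[\beta_s],\qquad Q_b=[\beta_b+\hf-\xi_r]P_r(\beta;b).
$$
Then
\begin{equation}\label{three}
\sum[\beta_c-\beta_d]\,\pi(b;c,d)\,Q_b=0,
\end{equation}
where the sum is over the cyclic permutations of $(b,c,d)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_r$. Suppose first that $-a\notin\{b,c,d\}$. Using $W$, we may assume that $a=e_1$ and $b,c,d\in\{e_1,\dots,e_6\}$.

Let $V^{(i)}$ be the series \eqref{defV} occurring in $P_r(\beta;e_i)$. In all these series $\sigma$ is replaced by $\sigma+\frac12$, and so $A=\sigma+1-2\xi$. Comparing their terms gives
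$$
[\beta_i+\hf-\xi][\sigma+\hf-\xi-\beta_i]V^{(i)}=\sum_{m=0}^nt_m\Big[\big(\tfrac{\sigma+1}2-\xi+m\big)\pm\big(\beta_i-\tfrac\sigma2\big)\Big],
$$
with $t_m$ independent of $i$. For $i=1$ and $n=0$ both sides are zero.

Put $\rho_i=\beta_1+\beta_i-\sigma$ and $K=[A+1]_n/\prod_{l\ge2}[\rho_l]_n$. We have $\sigma+\frac12-\xi-\beta_i=-\rho_i-n$ for $i\ge2$, and $\sigma+\frac12-\xi-\beta_1=A+n$. By \eqref{defP}, the left side above is therefore
$$
U_{e_i}=-K[\rho_i]Q_{e_i}\quad(i\ge2),\qquad U_{e_1}=K\prod_{l\ge2}[\rho_l]\,Q_{e_1}.
$$
Applying \eqref{rie} to each $m$ yields
\begin{equation}\label{U}
\sum[\beta_c-\beta_d][\beta_c+\beta_d-\sigma]U_b=0 .
\end{equation}
If $a\notin\{b,c,d\}$, then $\pi(b;c,d)=[\rho_b][\sigma-\beta_c-\beta_d]$, and \eqref{U} is $K$ times \eqref{three}. If $b=a$, then
$$
\pi(b;c,d)=[\sigma-\beta_c-\beta_d]\prod_{e_l\ne b,c,d}[\rho_l],\qquad \pi(c;d,b)=\pi(d;b,c)=1,
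$$
and \eqref{U} is $-K[\rho_c][\rho_d]$ times \eqref{three}.

Suppose now that $b=-a$. Apply the case just proved to the row $(a,n+1)$, the point $\beta-a+c$ and the triple $(a,-c,d)$. This gives
\begin{align*}
[\beta_a+\beta_c]&[\beta_d+\hf-\xi]P_r(\beta;b+c+d)\\
={}&[\beta_c+\beta_d+1][\beta_a-\hf-\xi]\,\pi(c;d,b)P_r(\beta;c)\\
&+[\beta_d-\beta_a+1][\beta_c+\hf+\xi]P_r(\beta;b).
\end{align*}
Multiply by $[\beta_a+\beta_d][\beta_c+\frac12-\xi]$, which makes the left side symmetric in $c$ and $d$, and subtract the same identity with $c$ and $d$ interchanged. By \eqref{rie}, the coefficient of $P_r(\beta;b)$ is
$$
-\big[(\beta_c+\hf)\pm(\beta_d+\hf)\big]\big[(\beta_a-\hf)\pm\xi\big].
$$
Dividing by $[\beta_c+\beta_d+1][\beta_a-\frac12-\xi]$ gives \eqref{three}.
\end{proof}

\begin{lemma}\label{lind}
The right side of \eqref{defE} does not depend on $(c,d)$.
\end{lemma}

\begin{proof}
It is enough to treat two operations: replacing $c$ by a vector $b\in\A$ orthogonal to $c$ and $d$, and interchanging $c$ and $d$.

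For the first, let $m=(m_b,m_c,m_d)\in\NN^3$ and $u=m_bb+m_cc+m_dd$. Let $m(s)$ be the sum of those $m_i$ with $s_i=+$. When $m_b+m_c+m_d=k-1$, denote by $E(m)$ the column whose $r$-th entry is
$$
P_r(\beta;u)\prod_{i\in\{b,c,d\}}[\beta_i+\hf-\xi_r]_{m_i}\prod_{s_a=+,\ s_d=-}[\beta_s+1-\tfrac k2]_{m(s)} .
$$
The two determinants to be compared have columns $E(0,k-j,j-1)$ and $E(k-j,0,j-1)$.

Take $m$ with sum $k-2$ and put $\gamma=\beta+u$, so that $\gamma_s=\beta_s+1-\frac k2+m(s)$. Let $E_b,E_c,E_d$ be the columns obtained by raising $m_b,m_c,m_d$ by one, respectively. Up to a common factor, their $r$-th entries are
$$
\rho\,\pi(b;c,d)Q_b,\qquad \rho\,\pi(c;d,b)Q_c,\qquad Q_d,\qquad\text{where }\ \rho=\prod_{s_a=s_b=s_c=+,\ s_d=-}[\gamma_s].
$$
Here $\pi$ and $Q$ are taken at $\gamma$ for the row $(a,n-u_a)$. If $n-u_a<0$, the common factor vanishes.

The product $\pi(d;b,c)$ has an even number of factors. Replacing $s$ by $-s$ in it, we find
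$$
\rho\,\pi(d;b,c)=\prod_{s_b=s_c=+,\ s_d=-}[\gamma_s],
$$
which does not depend on $r$. Lemma \ref{l3} thus gives a relation between columns,
$$
[\gamma_c-\gamma_d]E_b=[\gamma_b-\gamma_d]E_c+(\text{a scalar})\,E_d .
$$
By iteration,
$$
E(k-j,0,j-1)-\frac{[\beta_b-\beta_d+1-j]_{k-j}}{[\beta_c-\beta_d+1-j]_{k-j}}\,E(0,k-j,j-1)
$$
is a linear combination of the columns $E(0,k-l,l-1)$ with $l>j$. The change of columns is triangular, and its determinant is compensated by the second product in the denominator of \eqref{defE}.

Now interchange $c$ and $d$ and reverse the order of the columns. The sign $(-1)^{\binom k2}$ is compensated by the same product, which equals $\prod_{j<l}[\beta_c-\beta_d+k+1-j-l]$. The factors with $s_c=s_d=-$ do not change. Let $s$ run over the eight vectors with $s_c=+$ and $s_d=-$, and put $z_m=[\beta_s+1-\frac k2]_m$. Then
$$
[\beta_{-s}+1-\tfrac k2]_m=(-1)^mz_{k-1}/z_{k-1-m}.
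$$
For each row, the number of these $s$ with $s_a=-$ is even, so the signs in the entries cancel. The effect of each $s$ on the matrix is to divide column $j$ by $z_{k-j}$ and to multiply the $k-k_s$ rows with $s_a=-$ by $z_{k-1}$. In the denominator, $\prod_{m<k_s}z_m$ is replaced by
$$
(-1)^{\binom{k-k_s}2}z_{k-1}^{k-k_s}\Big/\prod_{m=k_s}^{k-1}z_m .
$$
Hence the quotient is multiplied by $(-1)^e$, where $e=\sum_s\binom{k-k_s}2$. A pair of rows contributes to $e$ the number of $s\in\Ss$ with certain signs prescribed in at most four coordinates. This number is even, and so is $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tel}]
Formula \eqref{defE} is unchanged when $g\in W$ is applied simultaneously to $\F,\beta,c,d$. By Lemma \ref{lind}, $\Ee_{g\F}(g\beta)=\Ee_\F(\beta)$.

Consider next a move in a direction $d$. By Lemma \ref{lind} we may use this same $d$ in \eqref{defE}. Put the row $(d,0)$ first. Since $\xi_1=\beta_d+\frac12$, this row of the matrix is
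$$
([\beta_c-\beta_d]_{k-1},0,\dots,0).
$$
For $s_d=-$, neither $k_s$ nor $\beta_s+1-\frac k2$ is changed by the move. Hence, for $r,j\ge2$, the entry $E_{r,j}$ is $[\xi_1-\xi_r]$ times the corresponding entry for $(\F^d,\beta+d)$. The denominators of the two quotients differ exactly by $[\beta_c-\beta_d]_{k-1}\prod_{r\ge2}[\xi_1-\xi_r]$. Thus $\Ee_\F(\beta)=\Ee_{\F^d}(\beta+d)$. By Section \ref{sfs}, this proves all the asserted invariances.

It remains to locate the poles. By Lemma \ref{lP} and \eqref{defE}, they lie on hyperplanes $\Pi$ of three kinds. For each $\Pi$ we are free to choose the representative and the pair $(c,d)$.

(a) The form $\beta_a-\beta_b$ is constant on $\Pi$, where $a\perp b$. Choose $F_{-a}=F_b=\emptyset$ and $c,d\perp a,b$. No denominator vanishes identically on $\Pi$.

(b) The form $\beta_s$ is constant on $\Pi$. Choose $F_a=\emptyset$ whenever $s_a=+$, and choose $d$ with $s_d=-$. Then $k_s=0$, and $-s$ does not occur in the denominator. Again there is no pole.

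(c) The coordinate $\beta_i$ is constant on $\Pi$. Choose $c,d\perp e_i$. A pole is possible only if $[2\beta_i+t]=0$ on $\Pi$ for some integer $t$, and by translating $M_{e_i}$ we can arrange that $t\in\{0,1\}$. Then no product $[\pm2\beta_i+n+1]_n$ vanishes on $\Pi$, so the entries are regular there. The remaining denominators that can vanish are, up to sign, the factors $[2\beta_i+n-n']$ with $n\in F_{e_i}$ and $n'\in F_{-e_i}$. They occur in \eqref{Hm}, with $m=-1-n'$.

So $H_\bl\Omega_\bl$ has no polar hypersurface, and it is entire.
\end{proof}

\section{Invariance for quasi Casorati--Askey--Wilson determinants}\label{saw}
From now on $\beta\in\CC^4$ and $[y]=q^{-y/2}-q^{y/2}$. Reversing the usual ${}_4\phi_3$ series \cite[\S14.1]{KLS}, we can write the monic Askey--Wilson polynomial with parameters $q^{\alpha_1},\dots,q^{\alpha_4}$ as
\begin{equation}\label{aw}
(-1)^n[\alpha_1\pm x]_n\sum_{m=0}^n\frac{[-n]_m\prod_{i=2}^4[1-n-\alpha_1-\alpha_i]_m}{[1]_m[2-2n-\sum_i\alpha_i]_m[1-n-\alpha_1\pm x]_m}.
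\end{equation}
For $r=(e_1,n)$ we take $\alpha_1=\frac12+\frac12\sum_i\beta_i$ and $\alpha_1+\alpha_i=1+\beta_1+\beta_i$ for $i\geq 2$. In general, $[2\beta_a+n+1]_np_r$ is entire in $(x,\beta)$.

\begin{proof}[Proof of Theorem \ref{taw}]
We first find the leading term of \eqref{defC}, which is a rational function of $z=q^{-x}$. As $z\to\infty$, the $(r,j)$ entry is asymptotic to
\begin{equation}\label{lead}
q^{-nx_j+(k-j)\beta_a-(k-j)(2x+j-1)},
\end{equation}
because $\sum_{s_a=+}\beta_s=2\beta_a$. Put $u=\beta^*-\beta$ and $\Delta=\prod_{r<r'}[\xi_{r'}-\xi_r]$. By Vandermonde's formula, the numerator and the denominator of \eqref{defC} are asymptotic to $\Delta q^{e}$ and $\Delta q^{e'}$, where
\begin{align*}
e&=-x\sum_rn_r-2\tbinom k2x+\tfrac{k-1}2\beta_u-\tbinom k3,\\
e'&=-\tbinom k2x-\hf\sum_s\Big(\tbinom{k_s}2\big(x+\tfrac k2-1-\beta_s\big)-\tbinom{k_s}3\Big).
\end{align*}
We have $k_s=\frac k2+u_s$, $\Ss=-\Ss$ and $\sum_su_s\beta_s=2\beta_u$. It follows that
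\begin{gather*}
\sum_s\tbinom{k_s}2=k(k-2)+\sum_iu_i^2,\qquad \sum_s\tbinom{k_s}2\beta_s=(k-1)\beta_u,\\
\sum_s\Big((\tfrac k2-1)\tbinom{k_s}2-\tbinom{k_s}3\Big)=2\tbinom k3 .
\end{gather*}
By \eqref{size} we get $e-e'=-|\bl|x$, that is, $\Cc_\F\sim z^{|\bl|}$.

Next we pass to the limit in Theorem \ref{tel}, with $p=0$ and $(\beta_5,\beta_6)=(x+v,x-v)$. By Lemma \ref{lP}, we may evaluate $P_n$ at
$$
(\beta_1,-\beta_2,-\beta_3,-\beta_4,v+x,v-x),
$$
where $\sigma=v+\beta_1+\frac12-\alpha_1$. Let $q^v\to0$, so that $[v+y]\sim q^{-(v+y)/2}$. In the $m$-th term of \eqref{defV}, the factors free of $v$ form the $m$-th term of \eqref{aw}, and the quotient of the other factors tends to $1$. The prefactor in \eqref{defP} is asymptotic to $(-1)^nq^{-nv}[\alpha_1\pm x]_n$. Using $W(D_4)$, we conclude that for every row $r=(a,n)$ with $a\in\{\pm e_1,\dots,\pm e_4\}$,
$$
q^{nv}P^a_n(\beta,x+v,x-v)\longrightarrow p_r(x).
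$$

Take $(c,d)=(-e_5,e_6)$ in \eqref{defE}. Column $j$ is then evaluated at $x_j$ and $v-\frac{k-1}2$. The factor $[\beta_c+\frac12-\xi_r]_{k-j}[\beta_d+\frac12-\xi_r]_{j-1}$ is asymptotically the product of a row factor free of $x$ and a column factor. The product of these column factors is also free of $x$. The vectors $s$ with last two signs $(+,-)$ contribute only to the denominator, and their factors are free of $x$. The remaining factors are those of \eqref{defC}, up to an overall sign. Therefore
\begin{equation}\label{lim}
\Ee_\F(\beta,x+v,x-v)=C_\F(v,\beta)\big(\Cc_\F(x;\beta)+o(1)\big),
\end{equation}
with $C_\F\neq0$ independent of $x$. For generic $\beta$, the convergence is locally uniform in $x$ outside a discrete set.

By Theorem \ref{tel}, the left side of \eqref{lim} is entire in $x$. It is also even, since $x\mapsto-x$ is the element $(\beta_5,\beta_6)\mapsto(-\beta_6,-\beta_5)$ of $W(D_6)$. By the maximum principle, $\Cc_\F$ is entire and even as well. Hence it is a monic polynomial in $\eta$ of degree $|\bl|$.

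By \eqref{lim} and Theorem \ref{tel}, a move or an element of $W(D_4)$ changes $\Cc_\F$ by a factor independent of $x$. This factor is $1$, since both polynomials are monic. The poles in $\beta$ are dealt with as in cases (a) and (c) of the proof of Theorem \ref{tel}.

Finally, divide \eqref{defC} by $[1]^{2|\bl|}$ and let $q\to1$. Since $[y]/[1]\to y$ and $(\eta-2)/[1]^2\to x^2$, we obtain the degree, the leading coefficient and the invariances in the Wilson case. The argument for the poles is unchanged.
\end{proof}

\begin{remark*}
In the Wilson case, take a quadruple with $F_4=\emptyset$ and put
$$
\beta_1=\tfrac{\gamma+\delta}2,\quad \beta_2=\tfrac{\gamma-\delta}2,\quad \beta_3=-\tfrac{\gamma+\delta}2-N-1,\quad x=X+\tfrac k2+\hf\sum_i\beta_i .
$$
As $\beta_4\to\infty$, $\beta_4^{-n}p_r(x_j)$ tends to a monic Hahn polynomial in $X+j-1$. Moreover, $\beta_4^{-|\bl|}\Cc_\F$ tends to the monic quasi Casorati--Hahn determinant of \cite{CD}, with parameters $(\gamma,\delta,N)$. The invariance \eqref{inv} for $J=\{1,2,3,4\}$, combined with $x\mapsto-x$, becomes \cite[Theorem 7.1]{CD}.
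\end{remark*}

\section{Completeness of the invariances}
In this section $0<q<1$ and $\omega=2\pi i/\log q$. The lattice $T$ contains $\frac\omega2(1,1,1,1)$ and $\omega(e_i\pm e_j)$. The letter $c$ now denotes the content $j-l$ of a box $(l,j)$. For a partition $\lambda$ we use a $q$-version of Kerov's function \cite{Ke},
\begin{equation}\label{Y}
Y_\lambda(y)=[y]\prod_{\text{boxes}}\frac{[y+c+1][y+c-1]}{[y+c]^2}=\frac{\prod_{\text{addable boxes}}[y+c]}{\prod_{\text{removable boxes}}[y+c]} .
\end{equation}
There is no cancellation in the last quotient, and its zeros and poles determine $\lambda$. Put
$$
Z_\bl(\beta)=\prod_{i=1}^4Y_{\lambda^i}(\beta_i)+\prod_{i=1}^4Y_{\lambda^i}(\beta_i+\tfrac\omega2).
$$
For empty partitions, $Z_\emptyset(\beta)=2\sum_sq^{-\beta_s}$.

\begin{lemma}\label{lk}
The coefficient $\kappa_\bl(\beta)$ of $\eta^{|\bl|-1}$ in $\tau_\bl(x;\beta)$ is
$$
\kappa_\bl(\beta)=\frac{Z_\emptyset(\beta)-Z_\bl(\beta)}{2[1]^2}.
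$$
If $\bl=(\lambda,\emptyset,\emptyset,\emptyset)$, then as $\beta_1\to+\infty$ the coefficient of $z^{|\lambda|-2}$ in $\tau_\bl$, where $z=q^{-x}$, tends to $\chi_\lambda=\sum_{\mathrm{boxes}}q^c$.
\end{lemma}

\begin{proof}
Take a representative $(\F,\beta)$ in which $\F$ is a quadruple. Put
$$
X_r=q^{\xi_r-1/2},\qquad w_r^{(h)}=\prod_{r'\ne r}\frac{[\xi_r-h-\xi_{r'}]}{[\xi_r-\xi_{r'}]}.
$$
Partial fractions give
\begin{equation}\label{pf}
\prod_r\frac{q^{h/2}X_r-q^{-h/2}X}{X_r-X}=q^{hk/2}+[h]\sum_r\frac{w_r^{(h)}}{1-X_r/X}.
\end{equation}
Let $\kappa_r$ be the coefficient of $\eta^{n-1}$ in $p_r$, and let $G_r=\sum_{s_a=+}q^{-\beta_s}$. The first two terms of \eqref{aw} give
$$
[1]\kappa_r-G_r=-\frac12\left(\frac{\prod_i[\beta_i]}{1-X_r}+\frac{\prod_i[\beta_i+\frac\omega2]}{1+X_r}\right).
$$
Write $j'=j-\frac{k+1}2$. The $(r,j)$ entry of \eqref{defC} is \eqref{lead} multiplied by
$$
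1+\frac{q^{j'}([1]\kappa_r-G_r)+q^{(k-1)/2}G_r}{[1]\,z}+O(z^{-2}).
$$
Multiplying row $r$ of the leading matrix by $q^{hj'}$ multiplies its determinant by $w_r^{(h)}$. We expand the denominator of \eqref{defC} in the same way and use $\sum_rG_r=\sum_sk_sq^{-\beta_s}$. The result is
$$
[1]\kappa_\bl(\beta^*)=\sum_r([1]\kappa_r-G_r)w_r^{(1)}+q^{(k-1)/2}\sum_sq^{-\beta_s}\sum_{m=0}^{k_s-1}q^{-m}.
$$
By telescoping,
$$
[\beta_i]\prod_{n\in F_i}\frac{[\beta_i+n+1]}{[\beta_i+n]}=Y_{\lambda^i}(\beta_i^*).
$$
So \eqref{pf}, with $h=1$ and $X=\pm1$, shows that the first sum equals $\big(q^{k/2}Z_\emptyset(\beta)-Z_\bl(\beta^*)\big)/(2[1])$. Since $\beta^*_s=\beta_s+k_s-\frac k2$, the second term equals $\big(Z_\emptyset(\beta^*)-q^{k/2}Z_\emptyset(\beta)\big)/(2[1])$. This proves the first formula.

For the second statement, take only rows $(e_1,n)$. The products over $s$ in \eqref{defC} then cancel. As $\beta_1\to+\infty$, $p_r$ tends to the continuous $q$-Hermite polynomial $z^n+\frac{1-q^n}{1-q}z^{n-2}+\cdots$. The limit of the coefficient is therefore $\sum_r\frac{1-q^{n_r}}{1-q}w_r^{(2)}$ plus a constant depending only on $k$.

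Expanding \eqref{pf} with $h=2$ at $X=\infty$, we see that $\sum_rw_r^{(2)}$ depends only on $k$ and that $\sum_rq^{n_r}w_r^{(2)}=q^{1-k}\sum_rq^{n_r}$. The coefficient vanishes for $\lambda=\emptyset$. Hence its limit is
$$
\frac{q^{1-k}}{1-q}\sum_{l=1}^k\big(q^{k-l}-q^{\lambda_l+k-l}\big)=\chi_\lambda .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tco}]
A translation by $t\in T$ fixes every $p_r$. It multiplies the $(r,j)$ entry of \eqref{defC} by $q^{(k-j)t_a}$, and $q^{t_a}=\pm1$ does not depend on $a$. It changes the denominator at most by a sign. Since $\tau_\bl$ is monic, it is unchanged. Together with Theorem \ref{taw}, this proves sufficiency.

Conversely, assume the identity. Then $\kappa_\bmu\circ\phi=\kappa_\bl$. We may suppose that $\lambda^1\neq\emptyset$. We may also compose $\phi$ with elements of $W$ and $T$, changing $\bmu$ accordingly. We shall reduce in this way to $\phi=\mathrm{id}$ and $\bmu=\bl$.

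By Lemma \ref{lk}, the poles of $\kappa_\bl$ are simple. They lie exactly on the hyperplanes $\beta_i+c\in\frac\omega2\ZZ$, where $c$ is the content of a removable box of $\lambda^i$. On $\beta_i+c\in\omega\ZZ$ the residue is a nonzero multiple of $\prod_{j\ne i}Y_{\lambda^j}(\beta_j)$. On the other hyperplanes the arguments $\beta_j$ are shifted by $\frac\omega2$.

\emph{Step 1.} Fix a polar hyperplane $\Pi=\{\beta_1=-c\}$. After a permutation and a translation, $\phi(\Pi)$ is a polar hyperplane $\{\beta_1=-c'\}$ of $\kappa_\bmu$ with $c'\in\ZZ$. On $\Pi$ we then have
$$
\prod_{j\ge2}Y_{\mu^j}(\phi_j(\beta))=\text{const}\cdot\prod_{j\ge2}Y_{\lambda^j}(\beta_j).
$$
Every factor has zeros. So, after permuting the last three coordinates,
$$
\phi_1=u_1\beta_1+t_1,\qquad \phi_j=u_j\beta_j+t_j+m_j(\beta_1+c)\quad(j\ge2),
$$
and $Y_{\mu^j}(u_jy+t_j)$ is proportional to $Y_{\lambda^j}(y)$ for $j\ge2$.

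The zero set of any $Y_\lambda$ has period group exactly $\omega\ZZ$, so $u_j=\pm1$ for $j\ge2$. The polar hyperplanes parallel to $\Pi$ have period group $\frac\omega2\ZZ$, so $u_1=\pm1$ too. After an even sign change, $u_2=u_3=u_4=1$. Since $Y_\lambda(y)\sim[y]$ both as $y\to+\infty$ and as $y\to-\infty$, we get $q^{t_j}=1$, and then $\mu^j=\lambda^j$, for $j\ge2$. Translating by multiples of $\omega(e_1+e_j)$, we may assume that $t_2=t_3=t_4=0$.

\emph{Step 2.} Suppose that another partition, say $\lambda^2$, is not empty. A polar hyperplane $\beta_2=\text{const}$ must be sent to a hyperplane on which a coordinate is constant, so $m_2=0$. Comparing the zeros of the residues on it, as in Step 1, gives $m_3=m_4=0$.

The four functions of $(\beta_2,\beta_3,\beta_4)$
$$
\prod_{j\ge2}Y_{\lambda^j}(\beta_j),\quad \prod_{j\ge2}Y_{\lambda^j}(\beta_j+\tfrac\omega2),\quad \prod_{j\ge2}[\beta_j],\quad \prod_{j\ge2}[\beta_j+\tfrac\omega2]
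$$
are linearly independent: the first two have disjoint sets of polar hyperplanes, and the last two are entire and not proportional. Comparing their coefficients in $\kappa_\bmu\circ\phi=\kappa_\bl$ gives
$$
[\phi_1]=[\beta_1],\qquad [\phi_1+\tfrac\omega2]=[\beta_1+\tfrac\omega2],\qquad Y_{\mu^1}(\phi_1)=Y_{\lambda^1}(\beta_1).
$$
Hence $\phi_1-\beta_1\in2\omega\ZZ$ and $\mu^1=\lambda^1$, as required.

\emph{Step 3.} Suppose that $\lambda^j=\mu^j=\emptyset$ for $j\ge2$. Then
$$
\kappa_\bl=\sum_{\epsilon_2,\epsilon_3,\epsilon_4=\pm1}f_{\epsilon_2\epsilon_3\epsilon_4}(\beta_1)\,q^{(\epsilon_2\beta_2+\epsilon_3\beta_3+\epsilon_4\beta_4)/2},
$$
where the coefficient depends only on the product of the signs. Both $f_+$ and $f_-$ have poles, so they are nonzero. The same is true for $\kappa_\bmu$. Comparing coefficients, we see that $\sum_j\epsilon_jm_j$ depends only on $\epsilon_2\epsilon_3\epsilon_4$. This forces $m_2=m_3=m_4=0$. Changing the first two signs if necessary, we have
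$$
\phi(\beta)=(\beta_1+t,\pm\beta_2,\beta_3,\beta_4).
$$

Let $\beta_1\to+\infty$. The second part of Lemma \ref{lk} gives $\chi_{\mu^1}=\chi_{\lambda^1}>0$. By \eqref{Y}, $[y]-Y_\lambda(y)\sim[1]^2\chi_\lambda q^{y/2}$, and so the first part gives
$$
\kappa_\bl(\beta)=-\chi_{\lambda^1}\sum_{s_{e_1}=+}q^{\beta_s}+o(q^{\beta_1/2}).
$$
Thus $\phi$ preserves $\sum_{s_{e_1}=+}q^{\beta_s}$. It follows that the sign in $\phi$ is $+$ and that $q^{t/2}=1$. So $\phi$ is a translation by an element of $T$, and we may take it to be the identity. Then $Z_\bmu=Z_\bl$, whence $Y_{\mu^1}=Y_{\lambda^1}$ and $\mu^1=\lambda^1$.
\end{proof}

\noindent\textit{Mathematics Subject Classification}: 33D45, 33E20, 33C45, 42C05.

\noindent\textit{Key words and phrases}: Askey--Wilson polynomials. Casorati determinants. Elliptic hypergeometric series. Maya diagrams. Weyl groups.
\end{document}
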